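# Boundary Schauder theory of every order for $-\Delta+(-\Delta)^s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the Dirichlet problem for $-\Delta+(-\Delta)^s$ are in general no better than $C^{3-2s}$ at the boundary. We identify the obstruction and prove regularity beyond it. For all $s\in(0,1)$ and all non-integer $\beta>1$, a solution in a $C^\beta$ domain is a $C^\beta$ function plus finitely many singular terms of explicit form. The leading coefficients of these terms are explicit multiples of the normal derivative. For linear equations with smooth data, a finite expansion with smooth coefficients holds precisely when $s$ is rational with odd denominator. As an application, non-degenerate $C^{1,\alpha}$ free boundaries in the obstacle problem are $C^\infty$.

## 1. Introduction

Let $s\in(0,1)$, let $(-\Delta)^s$ have symbol $|\xi|^{2s}$, and let $\Omega\subset\mathbb R^n$ be bounded and open. We study bounded weak solutions $u\in H^1(\mathbb R^n)$ of
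$$-\Delta u+(-\Delta)^su=g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega. \tag{1}$$
Boundedness is automatic if $g$ has at most critical growth [SVWZ, Theorem 1.1]. For non-integer $\mu>0$ we write $C^\mu=C^{\lfloor\mu\rfloor,\mu-\lfloor\mu\rfloor}$.

### Known results

- Biagi, Dipierro, Valdinoci and Vecchi [BDVV] proved $C^{1,\theta}(\overline\Omega)$ regularity for some $\theta>0$, and $C^{2,\alpha}(\overline\Omega)$ regularity when $\alpha+2s<1$.
- Antonini and Cozzi [AC] proved $C^{1,\theta}$ regularity for some $\theta>0$, and a Hopf lemma, in $C^{1,\alpha}$ domains.
- Su, Valdinoci, Wei and Zhang [SVWZ, Theorems 1.3 and 1.6] proved $u\in C^{1,\alpha}(\overline\Omega)$ for $\alpha<\min\{1,2-2s\}$ in $C^{1,1}$ domains. They also proved $u\in C^{2,\alpha}(\overline\Omega)$ if $\partial\Omega\in C^{2,\alpha}$, $g\in C^\alpha$ and $\alpha+2s\le1$.
- The best result we know is due to Abatangelo, Affili and Cozzi [AAC]. For $C^{2,\alpha}$ domains and Hölder data they obtain $C^{1,2-2s}$ if $s>1/2$, $C^{1,1-\varepsilon}$ if $s=1/2$, and $C^{2,\min\{\alpha,1-2s\}}$ if $s<1/2$. Their one-dimensional examples show that these exponents cannot be raised. They also allow rough kernels and variable coefficients, which we do not consider.

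### New results

Put $\sigma=2-2s$. Let $q$ be the least positive integer with $2sq\in\mathbb Z$, and put $L_k=\lfloor k/q\rfloor$. For irrational $s$ put $q=\infty$ and $L_k=0$. Define $c_0=1$ and
$$c_k=\frac1{\Gamma(2+k\sigma)}\prod_{j=1}^k\frac{\sin((2j-1)\pi s)}{S_j},\qquad S_j=\begin{cases}\sin(2j\pi s),&2js\notin\mathbb Z,\\-\pi L_j\cos(2j\pi s),&2js\in\mathbb Z.\end{cases}$$
Thus $c_1=1/(2\cos(\pi s)\Gamma(4-2s))$ if $s\ne1/2$, and $c_1=1/(2\pi)$ if $s=1/2$.

Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and let $\mathbf n$ be the inner unit normal. When $\partial\Omega\in C^\beta$, we fix a regularized distance $d\in C^\beta(\mathbb R^n)$. This means that $\Omega=\{d>0\}$, that $\nabla d=\mathbf n$ on $\partial\Omega$, and that $|D^jd|\le C_j(1+\delta^{\beta-j})$ in $\Omega$ for all $j$. One is constructed in Section 2.

**Theorem 1.** *Let $s\in(0,1)$, let $\beta>1$ be a non-integer, and let $\partial\Omega\in C^\beta$. Let $g$ be Borel and bounded on bounded sets. If $\beta>2$, assume $g\in C^{\beta-2}_{\rm loc}(\overline\Omega\times\mathbb R)$. Then every bounded weak solution of (1) has the form*
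$$u=u_0+\sum_{1\le k\le(\beta-1)/\sigma}\ \sum_{l=0}^{L_k}a_{kl}\,d^{1+k\sigma}\log^ld, \tag{2}$$
*where $u_0\in C^\beta(\overline\Omega)$, $a_{kl}\in C^\infty(\Omega)\cap C^{\beta-1-\varepsilon}(\overline\Omega)$ for all small $\varepsilon>0$, and*
$$a_{k,L_k}=c_k\,\partial_{\mathbf n}u\quad\text{on }\partial\Omega. \tag{3}$$
*These Hölder norms are bounded in terms of $s,\beta,\varepsilon,\Omega,d$, $\|u\|_\infty$, and the norm of $g$ on $\overline\Omega\times\{|t|\le\|u\|_\infty+1\}$.*

So $u_0$ has the full regularity that Schauder theory gives for the Laplacian. Taking $\beta=2+\alpha$ extends [SVWZ, Theorem 1.6] to all $s,\alpha\in(0,1)$.

**Corollary 2.** *In the setting of Theorem 1:*

*(a) If $s\ne1/2$, then $u\in C^{\min\{\beta,3-2s\}}(\overline\Omega)$. If $s=1/2$ and $\beta>2$, then $|D^2u|\le C(1+|\log\delta|)$.*

*(b) If $\beta>3-2s$ and $\partial_{\mathbf n}u(z)\neq0$, then $u$ is not $C^\gamma$ up to the boundary near $z$ for any $\gamma>3-2s$. If $s=1/2$, it is not $C^{1,1}$ there either.*

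*Suppose further that $\beta=2+\alpha$ with $0<\alpha<\min\{1,2-2s\}$.*

*(c) If $\alpha+2s>1$, then $u\in C^{2,\alpha}(\overline\Omega)$ if and only if $\partial_{\mathbf n}u\equiv0$.*

*(d) Let $\Phi(t)=\sum_{0\le k\le(1+\alpha)/\sigma}c_kt^{1+k\sigma}\log^{L_k}t$. Then $u/\Phi(d)$ is $C^{1,\alpha}$ in a neighbourhood of $\partial\Omega$ in $\overline\Omega$.*

For $s>1/2$, part (a) gives the endpoint $C^{1,2-2s}$ with merely bounded $g$ and a $C^{1,2-2s}$ boundary. For $s=1/2$ it replaces the $\varepsilon$-loss in [AAC] by a logarithm. If $n\ge2$, $g\ge0$ and $u\not\equiv0$, then $\partial_{\mathbf n}u>0$ everywhere [AC, Corollary 1.3], so (b) applies at every boundary point.

**Theorem 3.** *Let $\partial\Omega$ and $g$ be $C^\infty$, and choose $d$ smooth with $d=\delta$ in $\Omega$ near $\partial\Omega$. Let $u$ be a bounded weak solution of (1).*

*(a) There is a function $\mathcal U$, smooth on $\overline\Omega\times\mathbb R$ or $\overline\Omega\times\mathbb R^2$ respectively, such that*
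$$u=d\,\mathcal U(x,d^\sigma)\quad(s\notin\mathbb Q),\qquad u=d\,\mathcal U(x,d^\sigma,d^{q\sigma}\log d)\quad(s\in\mathbb Q).$$

*(b) Suppose $s$ is rational with odd denominator, which then equals $q$, and $g(x,t)$ is affine in $t$. Then*
$$u=\sum_{k=0}^{(q-1)/2}a_k\,d^{1+k\sigma},\qquad a_k\in C^\infty(\overline\Omega).$$

*(c) For every other $s$, if $\partial_{\mathbf n}u\not\equiv0$, then $u$ is not a finite sum of powers of $d$ with coefficients in $C^\infty(\overline\Omega)$.*

For example, if $s=2/3$, every eigenfunction equals $a_0d+a_1d^{5/3}$ with $a_0,a_1\in C^\infty(\overline\Omega)$.

**Theorem 4.** *Let $n\ge2$, $s\in(0,1)$ and $\partial\Omega\in C^{1,\alpha}$. Let $U\subset\mathbb R^n$ be open and $f\in C^\infty(U)$. Suppose $v\in L^\infty(\mathbb R^n)\cap C^1(U)\cap H^2_{\rm loc}(U)$ satisfies*
$$-\Delta v+(-\Delta)^sv=f\ \text{ in }U\cap\Omega,\qquad v=0\ \text{ in }U\setminus\Omega.$$
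*Then $\partial\Omega$ is $C^\infty$ near every $z\in U\cap\partial\Omega$ at which $\limsup_{x\to z}|v(x)|/|x-z|^2>0$.*

In the obstacle problem, $v$ is the solution minus the obstacle.

### Method and credit

The main step is Proposition 8, which computes $(-\Delta)^s$ of a singular term under finite smoothness assumptions. We first take many derivatives, which removes all resonances, and then integrate back.

Related computations with powers of a regularized distance are due to Abatangelo and Ros-Oton [AR] and to Kukuljan [K]. The latter obtains boundary expansions and smooth free boundaries for $(-\Delta)^s+b\cdot\nabla$ with irrational $s>1/2$. Lemma 5 is the classical progressing wave construction. Lemma 6 is an elementary form of the fact that pseudodifferential operators preserve conormal distributions [H, §18.2]. Theorem 4 uses the quotient argument of De Silva and Savin [DS].

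## 2. Preliminaries

Throughout, $\beta>1$ is a non-integer and $\partial\Omega\in C^\beta$. For $-1<\theta<0$, let $C^\theta(\overline\Omega)$ be the space of distributions $\operatorname{div}X$ in $\Omega$ with $X\in C^{1+\theta}(\overline\Omega)$. For $\nu\in\mathbb R$ put
$$\mathcal R^\nu=\{a\in C^\infty(\Omega):|D^ja|\le C_j(1+\delta^{\nu-j})\text{ for all }j\ge0\},$$
$$\mathcal N^\nu=\{a\in C^\infty(\Omega):|D^ja|\le C_j\delta^{\nu-j}\text{ for all }j\ge0\}.$$
Then $\mathcal N^\nu\subset\mathcal R^\nu$, with equality if $\nu\le0$.

For non-integer $\nu>0$, let $\dot C^\nu$ consist of the functions in $C^\nu(\mathbb R^n)$ that vanish outside $\Omega$. By Taylor's theorem, a function $r$ on $\Omega$, extended by zero, belongs to $\dot C^\nu$ exactly when
$$\|r(x+\delta(x)\,\cdot)\|_{C^\nu(B_{1/2})}\le C\delta(x)^\nu\quad\text{for all }x\in\Omega. \tag{4}$$
Hence $\mathcal N^\nu\subset\dot C^\nu$ and $\mathcal N^0\cdot\dot C^\nu\subset\dot C^\nu$. On any of these scales, the superscript $\nu-$ denotes the intersection over all smaller exponents.

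### Elementary properties

**(P1)** *If $\nu,i,j\ge0$ are real, then $\mathcal R^{\nu-i}\mathcal R^{\nu-j}\subset\mathcal R^{\nu-i-j}$. Smooth functions of elements of $\mathcal R^\nu$ lie in $\mathcal R^\nu$.*

This follows from the product and chain rules and the inequality $\min(0,\nu-i)+\min(0,\nu-j)\ge\min(0,\nu-i-j)$.

**(P2)** *If $\varrho\in\mathcal R^\beta$ and $|\varrho|\le C\delta$, then $\varrho\,\mathcal R^\nu\subset\mathcal R^{\nu+1}$ for $\nu\le\beta-1$.*

In $D^j(\varrho a)$, bound $\varrho D^ja$ directly. Bound the other terms by (P1), using $\nabla\varrho\in\mathcal R^{\beta-1}$.

**(P3)** *$\mathcal R^\nu\subset C^\nu(\overline\Omega)$ for non-integer $\nu>-1$. If $-1<\nu<0$, every measurable $a$ with $|a|\le C\delta^\nu$ lies in $C^\nu(\overline\Omega)$.*

For $\nu>0$, join nearby points $x,y$ by a path that first moves a distance comparable to $|x-y|$ inwards, and integrate $D^{\lfloor\nu\rfloor+1}a$ along it. For $\nu<0$ we have $\int_{B_\rho(x)\cap\Omega}|a|\le C\rho^{n+\nu}$. Summing over dyadic annuli shows that the gradient of the Newtonian potential of $a$ is $C^{1+\nu}$.

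**(P4)** *If $\nu>0$ is a non-integer and $v\in C^\nu(\overline\Omega)$, some $\tilde v\in\mathcal R^\nu$ has the same derivatives as $v$ on $\partial\Omega$ up to order $\lfloor\nu\rfloor$.*

Take the Whitney extension $\sum_Q\varphi_QP_Q$ [St, Chapter VI], where $P_Q$ is the Taylor polynomial of $v$ at a boundary point nearest to the Whitney cube $Q$. For touching cubes, $|D^j(P_Q-P_{Q'})|\le C\delta^{\nu-j}$ on $Q$. This gives the bounds of all orders.

To construct $d$, apply (P4) to a $C^\beta$ defining function, obtaining $\varrho\in\mathcal R^\beta$. Near the boundary put $d=\varrho/|\nabla\varrho|$, which has the $\mathcal R^\beta$ bounds by (P1) and (P2). Extend it positively inside $\Omega$ and negatively outside. Note that $d\asymp\delta$, $d^\lambda\in\mathcal N^\lambda$ and $\log d\in\mathcal N^{0-}$.

**(P5)** *Let $1<\mu\le\beta$ be a non-integer, and let $v\in C^\mu(\overline\Omega)$ vanish on $\partial\Omega$. Then $v=ad+r$ with $a\in\mathcal R^{\mu-1}$ and $r\in\dot C^\mu$. For every real $\mu\in(1,\beta]$, the same holds with $C^{\mu-}$, $\mathcal R^{(\mu-1)-}$ and $\dot C^{\mu-}$.*

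In local coordinates $(x',t)$ with $t=d(x)$, we have $v/t=\int_0^1\partial_tv(x',\tau t)\,d\tau$. So $v/d\in C^{\mu-1}(\overline\Omega)$. Let $a$ be its regularization from (P4). Then $v-ad\in C^\mu(\overline\Omega)$ by (P2) and (P3). It is also $O(\delta^\mu)$, so it lies in $\dot C^\mu$. The construction is the same for all exponents slightly below $\mu$, which gives the last assertion.

### Quoted results

**(Q1) Schauder theory** [GT, Corollary 8.36 and §6.4]. Let $\theta\in(-1,\beta-2]$ be a non-integer and let $V$ be open. Suppose $y\in H^1(V\cap\Omega)$ vanishes on $V\cap\partial\Omega$, and $\Delta y$ agrees in $V\cap\Omega$ with an element of $C^\theta(\overline\Omega)$. Then $\eta y\in C^{\theta+2}(\overline\Omega)$ for all $\eta\in C_c^\infty(V)$, with the corresponding estimate.

**(Q2)** On bounded $C^1$ domains, $\Delta:W_0^{1,p}\to W^{-1,p}$ is an isomorphism for $1<p<\infty$ [JK].

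**(Q3)** Let $r\in C^\mu(\mathbb R^n)$ have compact support. If $\mu>2s$, then $(-\Delta)^sr\in C^{(\mu-2s)-}$. The Riesz potential of $r$ of order $\sigma<1$ is locally $C^{(\mu+\sigma)-}$. See [Si, §2] and [St, Chapter V].

**(Q4)** For $0<\zeta<2s$ and $x_n>0$,
$$(-\Delta)^s(x_n)_+^\zeta=\kappa(\zeta)x_n^{\zeta-2s},\qquad\kappa(\zeta)=\frac{\Gamma(1+\zeta)}{\Gamma(1+\zeta-2s)}\,\frac{\sin\pi(\zeta-s)}{\sin\pi(\zeta-2s)}.$$
This classical formula follows from the Fourier transforms $\Gamma(1+\zeta)(\pm i\xi+0)^{-1-\zeta}$ of $t_\pm^\zeta$.

**(Q5) Transmission property** [G, §2]. Let $D$ be a bounded smooth domain with smooth defining function $\varrho$, positive in $D$, and let $b$ be smooth. Then the restriction of $(-\Delta)^s(b\varrho_+^s)$ to $D$ lies in $C^\infty(\overline D)$.

For compactly supported $v\in H^1(\mathbb R^n)$ we also have
$$(-\Delta)^sv=\operatorname{div}(J*\nabla v), \tag{5}$$
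where $J=c|x|^{\sigma-n}$, except that $J=c\log|x|$ if $n=\sigma=1$. Combining (Q3) with (5), the latter when $\mu\le2s$, gives
$$r\in\dot C^{\mu-},\ \mu>1\quad\Longrightarrow\quad(-\Delta)^sr\in C^{(\mu-2s)-}(\overline\Omega). \tag{6}$$

## 3. Inverting differential operators on singular terms

For $\lambda\in\mathbb R$, an integer $L\ge0$ and $0<\nu\le\beta-1$, define
$$\mathcal S(\lambda,L,\nu)=\Big\{w=\sum_{l=0}^La_l\,d^\lambda\log^ld:\ a_l\in\mathcal R^{\nu-}\Big\}.$$
The *leading coefficient* of $w$ in this class is $\ell(w)=a_L|_{\partial\Omega}$. It is well defined, being the boundary value of $w/(d^\lambda\log^Ld)$. Put $\Pi_N(\lambda)=\lambda(\lambda-1)\cdots(\lambda-N+1)$.

**Lemma 5.** *Let $P=p(\partial)$, where $p$ is a real homogeneous polynomial of degree $N$. Let $\lambda>-1$, and let $F\in\mathcal S(\lambda-N,L,\nu)$ have coefficients supported where $|p(\nabla d)|\ge c>0$. Then there is $w\in\mathcal S(\lambda,L',\nu)$ with $Pw-F\in\mathcal N^{(\lambda-N+\nu)-}$, where:*

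- *if $\Pi_N(\lambda)\ne0$, then $L'=L$ and $\ell(F)=p(\mathbf n)\Pi_N(\lambda)\ell(w)$;*
- *if $\Pi_N(\lambda)=0$, then $L'=L+1$ and $\ell(F)=p(\mathbf n)(L+1)\Pi_N'(\lambda)\ell(w)$.*

*Proof.* Consider one term $b\,\phi_0(d)$ of $F$, with $\phi_0(t)=t^{\lambda-N}\log^lt$. Choose successive antiderivatives $\phi_j$ equal to $t^{\lambda-N+j}$ times a polynomial in $\log t$. The degree of the polynomial rises, by one, only when the exponent $-1$ is integrated. Since $\lambda>-1$, this happens if and only if $\Pi_N(\lambda)=0$.

The chain rule gives
$$P\big(b_j\phi_{N+j}(d)\big)=\sum_{i=0}^N(P_ib_j)\,\phi_{j+i}(d).$$
Here $P_0=p(\nabla d)$. Each $P_ib_j$ is a sum of products of one derivative of $b_j$ with derivatives of $\nabla d$, of total order $i$. By (P1), $P_i$ maps $\mathcal R^{(\nu-j)-}$ to $\mathcal R^{(\nu-j-i)-}$.

For integers $0\le j<\nu$, define $b_j\in\mathcal R^{(\nu-j)-}$, supported in $\operatorname{supp}b$, by
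$$P_0b_0=b,\qquad P_0b_j=-\sum_{i=1}^{\min(j,N)}P_ib_{j-i}.$$
Put $w=\sum_jb_j\phi_{N+j}(d)$. Then $Pw-b\phi_0(d)$ is a sum of terms $\tilde b\,\phi_j(d)$ with $j\ge\nu$ and $\tilde b\in\mathcal R^{(\nu-j)-}=\mathcal N^{(\nu-j)-}$. These terms lie in $\mathcal N^{(\lambda-N+\nu)-}$.

By (P2), $b_jd^j\in\mathcal R^{\nu-}$, and this function vanishes on $\partial\Omega$ if $j\ge1$. So $w$ lies in the stated class, and only $b_0$ contributes to $\ell(w)$. The formulas for $\ell$ now follow from
$$\partial_t^N(t^\lambda\log^{L'}t)=\partial_\lambda^{L'}\big(\Pi_N(\lambda)t^{\lambda-N}\big).\qquad\blacksquare$$

For $P=\Delta$ the support condition can be dropped, because cutting $F$ off to a neighbourhood of $\partial\Omega$ changes it by an element of $C_c^\infty(\Omega)$.

## 4. The fractional Laplacian of a singular term

Fix $\gamma\ge1$, an integer $N>\gamma+\beta+2$ and a unit vector $e$. Put
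$$T=\partial_e^N(-\Delta)^s,\qquad m=N+2s,\qquad\omega(\zeta)=\kappa(\zeta)\Pi_N(\zeta-2s).$$
If $v$ is bounded, and smooth near $x$, then $Tv(x)=\langle K,v(x+\cdot)\rangle$. The distribution $K$ is homogeneous of degree $-n-m$ and smooth away from $0$. The pairing also makes sense when $v$ grows like a power smaller than $m$.

In this section $\zeta$ is complex, with $\operatorname{Re}\zeta\ge1$ and $|\zeta-\gamma|\le1$. All constants are uniform in $\zeta$ and $e$. Put $M=\lfloor\beta\rfloor$, so that $M>\beta-1$ and $M+\operatorname{Re}\zeta<m$. Fix $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$.

We first treat a smooth model, in which $\mathbf n=(0,\dots,0,1)$.

**Lemma 6.** *Let $\bar a\in C_c^\infty(B_1)$. Let $\bar d\in C^\infty(\mathbb R^n)$ satisfy $\bar d(0)=0$, $\nabla\bar d(0)=\mathbf n$ and $|\nabla\bar d-\mathbf n|\le1/2$, with all derivatives of $\nabla\bar d$ bounded. On $B_{1/2}\cap\{\bar d>0\}$ put $\bar A=\bar d^{\,m-\zeta}\,T(\bar a\bar d_+^\zeta)$. Then*
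$$|D^j\bar A|\le C_j(1+\bar d^{\,M-j}),\qquad\lim_{x\to0}\bar A(x)=(e\cdot\mathbf n)^N\omega(\zeta)\bar a(0). \tag{7}$$
*If $\zeta-s\in\mathbb Z$, then also $|D^j\bar A(\rho\mathbf n)|\le C_j\rho^{M-j}$ for $0<\rho<1/2$. The constants depend on $\bar a,\bar d$ only through bounds for $\bar a$, $\nabla\bar d$ and their derivatives.*

*Proof.* For $|x|\le1/2$ and $0<t\le1$ set
$$h(x,t,y)=\frac{\bar d(x+ty)-\bar d(x)}t=\int_0^1y\cdot\nabla\bar d(x+\tau ty)\,d\tau,$$
$$H(x,t)=\big\langle K(y),\ \bar a(x+ty)\,(1+h(x,t,y))_+^\zeta\big\rangle.$$
By homogeneity, $\bar A(x)=H(x,\bar d(x))$. So the bound in (7) follows once we show $|D^j_{x,t}H|\le C_j(1+t^{M-j})$.

On $\operatorname{supp}\chi$ we have $1+h\ge1/4$. Hence the contribution of $\chi K$ to $H$ is smooth up to $t=0$, with uniform bounds. The rest of $H$ is
$$\int G\,(1+h)_+^\zeta\,dy,\qquad G=(1-\chi(y))K(y)\,\bar a(x+ty),$$
and $G$ is supported in $\{t|y|\le2\}$.

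Say that a smooth function has *order $k$* if, on $\{t|y|\le 2\}$, its derivatives $D^j_{x,t}D_y^i$ are $O((1+|y|)^{k+j-i})$ for all $i,j$. On this set $t\le3/(1+|y|)$. It follows that $\bar a(x+ty)$ and $\nabla\bar d(x+\tau ty)$ have order $0$. Consequently $G$ has order $-n-m$ and $h$ has order $1$. Also $1/\partial_{y_n}h=1/\partial_n\bar d(x+ty)$ has order $0$.

Let $\partial$ be one of $\partial_{x_i},\partial_t$. Since $(1+h)_+^\zeta$ is locally Lipschitz, integration by parts in $y_n$ gives
$$\partial\int G\,(1+h)_+^\zeta\,dy=\int\Big[\partial G-\partial_{y_n}\Big(G\,\frac{\partial h}{\partial_{y_n}h}\Big)\Big](1+h)_+^\zeta\,dy.$$
The bracket is supported in $\operatorname{supp}G$, and its order exceeds that of $G$ by one. Iterating,
$$|D^j_{x,t}H|\le C+C\int_{|y|\le2/t}(1+|y|)^{-n-m+\operatorname{Re}\zeta+j}\,dy\le C(1+t^{M-j}).$$

By dominated convergence, $H(x,t)\to\bar a(0)\langle K,(1+y_n)_+^\zeta\rangle$ as $(x,t)\to0$. The last pairing is holomorphic in the strip $0<\operatorname{Re}\zeta<m$. By (Q4) it equals $(e\cdot\mathbf n)^N\omega(\zeta)$ on $(0,2s)$, hence on the whole strip. This proves (7).

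Suppose finally that $\zeta-s\in\mathbb Z$. Then $\bar a\bar d_+^\zeta=(\bar a\bar d^{\,\zeta-s})\bar d_+^s$, and the first factor is smooth. Apply (Q5) in a bounded smooth domain that agrees with $\{\bar d>0\}$ in $B_2$. It shows that $\bar A$ is $\bar d^{\,m-\zeta}$ times a function smooth up to the boundary. Thus $D^j\bar A(x)\to0$ as $x\to0$ for $j\le M$.

Integrating the uniform bound for $D^M\bar A$ from $0$ to $\rho\mathbf n$ gives the last claim for $j\le M$. For $j>M$ it is contained in (7). ∎

**Lemma 7.** *Let $0<\nu\le\beta-1$ be a non-integer and $a\in\mathcal R^\nu$. Then $A_\zeta=d^{m-\zeta}\,T(ad_+^\zeta)$ lies in $\mathcal R^\nu$, uniformly in $\zeta$, and*
$$A_\zeta=(e\cdot\mathbf n)^N\omega(\zeta)\,a\quad\text{on }\partial\Omega.$$
*If $\zeta-s\in\mathbb Z$, then $A_\zeta\in\mathcal N^\nu$.*

*Proof.* Interior bounds are clear. So let $x_0\in\Omega$ with $\rho=\delta(x_0)$ small. Choose coordinates in which a nearest boundary point is $0$ and $x_0=\rho\mathbf n=(0,\dots,0,\rho)$. Extend $a$ to a function in $C^\nu(\mathbb R^n)$.

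Let $\bar a$ be $\chi$ times the Taylor polynomial of $a$ at $0$ of degree $\lfloor\nu\rfloor$. Let $Q$ be the Taylor polynomial of $d$ at $0$ of degree $\lfloor\nu\rfloor+1$, and put
$$\bar d=x_n+\chi(x/r_0)(Q-x_n).$$
For a small fixed $r_0$, Lemma 6 applies with constants independent of $x_0$.

On $\mathbb R^n$ we have $|a-\bar a|\le C|x|^\nu$, $|d-\bar d|\le C|x|^{1+\nu}$ and $|d|+|\bar d|\le C|x|$. Since $\operatorname{Re}\zeta\ge1$, the error $E=ad_+^\zeta-\bar a\bar d_+^\zeta$ satisfies
$$|E(x)|\le C|x|^{\nu+\operatorname{Re}\zeta}.$$
On $B_{\rho/2}(x_0)$ we have $d\asymp\bar d\asymp\rho$ and, for every $j$,
$$|D^j(a-\bar a)|+|D^j(d/\bar d-1)|\le C_j\rho^{\nu-j}. \tag{8}$$
Indeed, low derivatives of $a-\bar a$ and $d-\bar d$ are controlled by Taylor's theorem, and high ones by $a\in\mathcal R^\nu$ and $d\in\mathcal R^{1+\nu}$.

Therefore $\rho^{-\nu-\operatorname{Re}\zeta}E(\rho y)$ is bounded in every $C^j(B_{1/2}(\mathbf n))$, and is $O(|y|^{\nu+\operatorname{Re}\zeta})$ on $\mathbb R^n$. Since $\nu+\operatorname{Re}\zeta<m$, applying $T$ and scaling back gives
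$$|D^jTE(x_0)|\le C_j\rho^{\nu+\operatorname{Re}\zeta-m-j}.$$
Now write
$$A_\zeta-\bar A=\big((d/\bar d)^{m-\zeta}-1\big)\bar A+d^{m-\zeta}\,TE.$$
By (7) and (8), $|D^j(A_\zeta-\bar A)(x_0)|\le C_j\rho^{\nu-j}$. All assertions now follow from Lemma 6, because $M>\nu$. ∎

**Proposition 8.** *Let $\gamma\ge1$ and $w\in\mathcal S(\gamma,L,\nu)$, with $L=0$ if $\gamma=1$. Extend $w$ by zero and put $\lambda=\gamma-2s$. Then, in $\Omega$,*
$$(-\Delta)^sw=F+R,\qquad F\in\mathcal S(\lambda,L',\nu),\quad R\in\mathcal R^{(\lambda+\nu)-},$$
*where:*

- *if $\lambda\notin\mathbb Z$, then $L'=L$ and $\ell(F)=\kappa(\gamma)\ell(w)$;*
- *if $\lambda\in\mathbb Z$, then $L'=L+1$ and $\ell(F)=\dfrac{\operatorname{Res}_\gamma\kappa}{L+1}\,\ell(w)$.*

*If $L=0$ and $\gamma-s\in\mathbb Z$, one can take $F=0$.*

*Proof.* For $a\in\mathcal R^{\nu-}$, Lemma 7 gives $T(ad_+^\zeta)=A_\zeta d^{\zeta-m}$ with $A_\zeta\in\mathcal R^{\nu-}$ uniformly. For fixed $x\in\Omega$, each $D^jA_\zeta(x)$ is holomorphic in $\zeta$. If $\gamma>1$, Cauchy's estimates show that all $\zeta$-derivatives of $A_\zeta$ at $\gamma$ lie in $\mathcal R^{\nu-}$. Differentiating in $\zeta$ up to $L$ times, we get
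$$Tw\in\mathcal S(\lambda-N,L,\nu),\qquad\ell(Tw)=(e\cdot\mathbf n)^N\omega(\gamma)\ell(w).$$

Fix $z\in\partial\Omega$ and take $e=\mathbf n(z)$. Let $Z$ be a small cylinder centred at $z$ with axis $e$, whose top face lies compactly in $\Omega$. Multiply $Tw$ by a cutoff that equals $1$ on $Z$ and is supported where $e\cdot\nabla d\ge1/2$.

Lemma 5 with $P=\partial_e^N$ then gives $F_z\in\mathcal S(\lambda,L',\nu)$ such that $\partial_e^N\big((-\Delta)^sw-F_z\big)$ satisfies the $\mathcal R^{(\lambda+\nu-N)-}$ bounds in $Z\cap\Omega$. On $Z\cap\partial\Omega$ the coefficient $\ell(F_z)$ is as stated, because
$$\omega(\gamma)=\kappa(\gamma)\Pi_N(\lambda)\ \ (\lambda\notin\mathbb Z),\qquad\omega(\gamma)=\Pi_N'(\lambda)\operatorname{Res}_\gamma\kappa\ \ (\lambda\in\mathbb Z).$$
If $L=0$ and $\gamma-s\in\mathbb Z$, the last assertion of Lemma 7 allows $F_z=0$.

It remains to integrate. Suppose $Y\in C^\infty(\Omega)$ and $\partial_eY$ satisfies the $\mathcal R^{\theta-1}$ bounds in $Z\cap\Omega$, with $\theta\notin\mathbb Z$. In the cylinder, $\delta(x+\tau e)\asymp\delta(x)+\tau$ for $\tau\ge0$. Integrating from the top face gives
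$$|D^jY(x)|\le C+C\int_0^1\big(1+(\delta(x)+\tau)^{\theta-1-j}\big)d\tau\le C(1+\delta(x)^{\theta-j}).$$
After $N$ such integrations, $(-\Delta)^sw-F_z$ satisfies the $\mathcal R^{(\lambda+\nu)-}$ bounds in $Z\cap\Omega$. We obtain $F$ by gluing finitely many $F_z$ with a smooth partition of unity. ∎

We will use this with $\gamma=1+(k-1)\sigma$ and $L=L_{k-1}$. Then $\lambda=k\sigma-1$, which is an integer exactly when $q\mid k$. So $L'=L_k$. Moreover
$$\sin\pi(\gamma-s)=\sin((2k-1)\pi s),\qquad\sin\pi(\gamma+\varepsilon-2s)=\sin(2k\pi s-\pi\varepsilon).$$
In both cases of the proposition, therefore,
$$\ell(F)=\frac{\Gamma(2+(k-1)\sigma)}{\Gamma(k\sigma)}\,\frac{\sin((2k-1)\pi s)}{S_k}\,\ell(w). \tag{9}$$

## 5. Proof of Theorem 1

For $\mu>1$ put
$$\bar\mu=\min\{\mu,\beta\},\qquad\nu_k=\nu_k(\mu)=\min\{\beta-1,\ \mu-1-k\sigma\},$$
$$\Theta_\mu=\{\theta\notin\mathbb Z:\ -1<\theta\le\beta-2,\ \theta<\mu-2s\}.$$
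Note that
$$1+k\sigma+\nu_k\ge\bar\mu,\qquad\nu_k(\mu+\sigma)=\nu_{k-1}(\mu),\qquad\theta<\bar\mu-2s\ \text{ for }\theta\in\Theta_\mu. \tag{10}$$

Let $\mathcal E^\mu$ be the set of functions $v$ that vanish outside $\Omega$ and have the form
$$v=r+\sum_{k\ge0,\ \nu_k>0}w_k,\qquad r\in\dot C^{\bar\mu-},\quad w_k\in\mathcal S(1+k\sigma,L_k,\nu_k),\quad\ell(w_k)=c_k\partial_{\mathbf n}v. \tag{11}$$
For $k=0$ the last condition is automatic. We will show that a solution in $\mathcal E^\mu$ lies in $\mathcal E^{\mu+\sigma}$.

### The nonlinearity

**Lemma 9.** *Let $g$ be as in Theorem 1 and $v\in\mathcal E^\mu$. Then*
$$g(x,v)=R+\sum_{k\ge1,\ \nu_{k-1}>0}G_k,\qquad G_k\in\mathcal S(k\sigma-1,L_k,\nu_{k-1}),\quad\ell(G_k)=0,$$
*with $R\in C^\theta(\overline\Omega)$ for all $\theta\in\Theta_\mu$. If $g$ is affine in its second variable and $w_k=0$ for $k>k_*$, then $G_k=0$ for $k>k_*$.*

*Proof.* If $\beta<2$, take $R=g(x,v)$ and use (P3). So let $\beta>2$. For $0\le j<\beta-2$, let $g_j\in\mathcal R^{\beta-2-j}$ be the regularization (P4) of $\partial_t^jg(\cdot,0)/j!$. Put $g^\flat(x,t)=g(x,t)-\sum_jg_j(x)t^j$ and $W=\sum_kw_k\in\mathcal N^1$. Then
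$$g(x,v)=g^\flat(x,v)+\sum_jg_j(v^j-W^j)+\sum_jg_jw_0^j+\sum_jg_j(W^j-w_0^j). \tag{12}$$

The first three terms are bounded, which suffices if $\theta<0$. For positive $\theta\in\Theta_\mu$, fix a non-integer $\mu'$ with $\max\{1,\theta\}<\mu'<\bar\mu$.

*First term.* Let $x\in\Omega$, $\rho=\delta(x)$, and let $z$ be a nearest boundary point. Write the Taylor polynomial of $g$ at $(z,0)$, of degree $\lfloor\beta-2\rfloor$, as $\sum_jP_j(x)t^j$. Then $P_j$ is the Taylor polynomial of $g_j$ at $z$. So $|D^i(g_j-P_j)|\le C_i\rho^{\beta-2-j-i}$ on $B_{\rho/2}(x)$ for all $i$.

Together with Taylor's theorem for $g$, this shows that $(y,\tau)\mapsto g^\flat(x+\rho y,\rho\tau)$ has $C^{\beta-2}$ norm $O(\rho^{\beta-2})$ for $y\in B_{1/2}$ and bounded $\tau$. Also $v(x+\rho y)/\rho$ is bounded in $C^{\mu'}(B_{1/2})$. By composition and (4), $g^\flat(x,v)\in\dot C^\theta$.

*Second term.* It lies in $\dot C^{\mu'}$, which is an algebra and a module over $\mathcal N^0$.

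*Third term.* We have $g_0\in\mathcal R^{\theta}$. Write $w_0=ad$ with $a\in\mathcal R^{\mu'-1}$. For $j\ge1$ we have $g_ja^j\in\mathcal R^{\theta-j}$, so $g_jw_0^j\in\mathcal R^\theta$ by (P2).

*Fourth term.* It is a finite sum of terms $g_j\,b\,d^{j+k\sigma}\log^ld$ with $j,k\ge1$. Here $b$ is a product of coefficients of $w_{k_1},\dots,w_{k_j}$ with $\sum k_i=k$, and $l\le\sum L_{k_i}\le L_k$. We have
$$\nu_{k_i}\ge\nu_{k-1}-\sigma\ge\nu_{k-1}-j-1,\qquad\beta-2-j\ge\nu_{k-1}-j-1.$$
By (P1) and (P2), $g_jbd^{j+1}\in\mathcal R^{\nu_{k-1}-}$, and this function vanishes on $\partial\Omega$. If $\nu_{k-1}>0$, we put the term into $G_k$. Otherwise it lies in $\mathcal N^{(\nu_{k-1}+k\sigma-1)-}=\mathcal N^{(\mu-2s)-}$, and we put it into $R$.

If $g$ is affine, then $g_j=0$ for $j\ge2$, which gives the last assertion. ∎

### The local setting

For use in Theorem 4 we work locally. Let $U$ be open. Suppose that $u\in L^\infty(\mathbb R^n)\cap H^1_{\rm loc}(U)$ vanishes in $U\setminus\Omega$ and solves the equation in (1) in $U\cap\Omega$, in the sense of distributions. Theorem 1 is the case $U=\mathbb R^n$.

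Given $\eta\in C_c^\infty(U)$, choose an open set $V$ with $\operatorname{supp}\eta\subset V\Subset U$. Choose $\eta_1\in C_c^\infty(U)$ equal to $1$ near $\overline V$, and put $v=\eta_1u$. Then
$$\Delta u=(-\Delta)^sv-g(x,v)+f_0\quad\text{in }V\cap\Omega, \tag{13}$$
where $f_0=(-\Delta)^s(u-v)$ is smooth near $\overline V$.

Let $\mathrm H(\mu)$ be the statement that $\eta u\in\mathcal E^\mu$ for every $\eta\in C_c^\infty(U)$.

### Step 1: $\mathrm H(\mu_0)$ holds for some $\mu_0>1$

Put $\tau=\min\{\sigma,1/2\}$. On bounded sets, the kernel in (5) satisfies $|J|+|x||\nabla J|\le C|x|^{\tau-n}$.

Suppose $u\in W^{1,p}_{\rm loc}(U)$ with $p\ge2$, and let $p\le\tilde p<\infty$ satisfy $1/\tilde p>1/p-\tau/n$. Young's inequality gives $J*\nabla v\in L^{\tilde p}_{\rm loc}$. By (5), (13) and the boundedness of $u$,
$$\Delta(\eta u)=\eta\Delta u+2\operatorname{div}(u\nabla\eta)-u\Delta\eta\in W^{-1,\tilde p}(\Omega).$$
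By (Q2) and uniqueness in $H_0^1(\Omega)$, we get $u\in W^{1,\tilde p}_{\rm loc}(U)$.

Iterating, we reach every finite $p$. Then $J*\nabla v$ is locally $C^{\tau-}$, by Hölder's inequality and the kernel bounds. By (Q1), $\eta u\in C^{\mu_0}(\overline\Omega)$ for any $1<\mu_0<\min\{\beta,1+\tau\}$. Since $\nu_k(\mu_0)<0$ for $k\ge1$, (P5) gives $\mathrm H(\mu_0)$.

### Step 2: $\mathrm H(\mu)$ implies $\mathrm H(\mu+\sigma)$

Write $v$ as in (11). All sums in this step run over $k\ge1$ with $\nu_{k-1}>0$. By (6), Proposition 8, (10) and (P3),
$$(-\Delta)^sv=R_1+\sum F_k,\qquad F_k\in\mathcal S(k\sigma-1,L_k,\nu_{k-1}),\quad R_1\in C^{(\bar\mu-2s)-}(\overline\Omega).$$
Let $G_k$ and $R$ be given by Lemma 9. Lemma 5 with $P=\Delta$ gives $w_k'\in\mathcal S(1+k\sigma,L_k,\nu_{k-1})$ such that
$$\Delta w_k'-(F_k-G_k)\in\mathcal N^{(\bar\mu-2s)-}.$$
By (9), the identity $\ell(G_k)=0$ and the definition of $c_k$,
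$$\ell(w_k')=\frac{\ell(F_k)}{k\sigma(1+k\sigma)}=c_k\,\partial_{\mathbf n}v.$$

Put $u_0=u-\sum w_k'$. This function is $C^1$ in $V\cap\overline\Omega$ and vanishes on $V\cap\partial\Omega$. By (13),
$$\Delta u_0=R_2-R\quad\text{in }V\cap\Omega,\qquad R_2\in C^{(\bar\mu-2s)-}(\overline\Omega). \tag{14}$$
By (10) and (Q1),
$$\eta u_0\in C^{\theta+2}(\overline\Omega)\quad\text{for all }\theta\in\Theta_\mu. \tag{15}$$
In particular $\eta u_0\in C^{\min\{\mu+\sigma,\beta\}-}(\overline\Omega)$. Decompose $\eta u_0$ by (P5). Since $\nu_{k-1}(\mu)=\nu_k(\mu+\sigma)$ and $\ell(\eta w_k')=c_k\partial_{\mathbf n}(\eta u)$, we conclude that
$$\eta u=\eta u_0+\sum\eta w_k'\in\mathcal E^{\mu+\sigma}.$$

### Step 3: conclusion

Let $U=\mathbb R^n$ and take $\eta=1$ near $\overline\Omega$. After finitely many steps, $\mathrm H(\mu)$ holds for some $\mu\ge2\beta$. Run Step 2 once more.

Now $\beta-2\in\Theta_\mu$, so $u_0\in C^\beta(\overline\Omega)$ by (15). If $1+k\sigma>\beta$, then $w_k'\in\mathcal N^{(1+k\sigma)-}\subset C^\beta(\overline\Omega)$, and we absorb it into $u_0$. For the remaining $k$ we have $\nu_{k-1}=\beta-1$. This proves (2) and (3), with
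$$a_{kl}\in\mathcal R^{(\beta-1)-}. \tag{16}$$

Every construction above comes with bounds, and the number of iterations does not depend on $u$. The initial $H^1$ bound follows by testing (1) with $u$. This gives the stated estimates. ∎

We record two further consequences of the proof.

**(A)** *In the local setting, let $g=f(x)$ be smooth. Then near any point of $U\cap\partial\Omega$ we have $u=u_0+w$, with $w\in\mathcal N^{(1+\sigma)-}$ and $\Delta u_0\in C^{(\beta-2s)-}$.*

Indeed, in Step 2 we may take $G_k=0$ and $R=f$. Then use (14) with $\mu\ge\beta$.

**(B)** *If $s$ has odd denominator $q$ and $g$ is affine, only indices $k\le k_*:=(q-1)/2$ are needed in (2).*

Indeed, $L_{k_*}=0$ and $1+k_*\sigma-s=q-qs\in\mathbb Z$. Suppose $w_k=0$ for $k>k_*$, as is true in Step 1. The last assertions of Proposition 8 and Lemma 9 give $F_k=G_k=0$ for $k>k_*$. So we may take $w_k'=0$ for those $k$, and the property persists.

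## 6. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* (a) If $s\ne1/2$, then $L_1=0$. By (16), every singular term in (2) lies in $\mathcal N^{1+\sigma}\subset C^{3-2s}(\overline\Omega)$. If $s=1/2$, differentiate (2) twice and use (16).

(b) By (2) and (3),
$$(u-u_0)(z+t\mathbf n)=\big(c_1\partial_{\mathbf n}u(z)+o(1)\big)\,t^{1+\sigma}\log^{L_1}t,\qquad c_1\neq0.$$
Either $1+\sigma\notin\mathbb Z$ or $L_1=1$. So this function is not a polynomial plus $o(t^{1+\sigma})$. If $s=1/2$, it is $o(t)$ but not $O(t^2)$. Since $u_0\in C^\beta(\overline\Omega)$, (b) follows.

(c), (d) The indices in (2) satisfy $(k-1)\sigma<1\le q\sigma$, so $k\le q$. The only possible term with $l<L_k$ is therefore $a_{q0}d^{1+q\sigma}$. Since $q\sigma$ is a positive integer, this term lies in $\mathcal R^\beta$ by (P2), and we absorb it into $u_0$.

By (P5), $u_0=ad+r$ with $a\in\mathcal R^{1+\alpha}$, $a|_{\partial\Omega}=\partial_{\mathbf n}u$ and $r\in\dot C^{2+\alpha}$. The function $a_{k,L_k}-c_ka$ lies in $\mathcal R^1$ and vanishes on $\partial\Omega$, so it lies in $\mathcal N^1$. Since $\mathcal N^{(2+\sigma)-}\subset\dot C^{2+\alpha}$, we get
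$$u=a\,\Phi(d)+r',\qquad r'\in\dot C^{2+\alpha}.$$
Near $\partial\Omega$, the function $1/\Phi(d)$ satisfies the $\mathcal N^{-1}$ bounds. By (4), $r'/\Phi(d)$ is $C^{1+\alpha}$ there. This proves (d).

If $\partial_{\mathbf n}u\equiv0$, then $a\in\mathcal N^1$. Hence $a(\Phi(d)-d)\in\mathcal N^{(2+\sigma)-}$, and $u\in C^{2+\alpha}(\overline\Omega)$. The converse in (c) follows from (b). ∎

*Proof of Theorem 3.* Theorem 1 applies with the same $d$ for every $\beta$. In particular $u\in C^\infty(\Omega)$, so it suffices to work in a collar $x=z+t\mathbf n(z)$, where $d=t$. Let
$$I=\{(1+j+k\sigma,\ l):\ j,k\in\mathbb N_0,\ 0\le l\le L_k\}.$$

Given an integer $M$, take $\beta>2M+4$ and Taylor expand $u_0$ and $a_{kl}$ in $t$. This gives
$$u=\sum_{(\gamma,l)\in I,\ \gamma\le M}e_{\gamma l}(z)\,t^\gamma\log^lt+R_M, \tag{17}$$
with $e_{\gamma l}\in C^M(\partial\Omega)$ and $D^jR_M=o(t^{M-j})$ for $j\le M$. The coefficients of such an expansion are unique. So they do not depend on $M$, and they are smooth.

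(a) For each $(\gamma,l)\in I$, fix one representation $\gamma=1+j+k\sigma$ with $l\le L_k$. By Borel's lemma there is a smooth $\mathcal U(z,t,y_1,y_2)$ whose Taylor series at $t=y_1=y_2=0$ is
$$\sum_{(\gamma,l)\in I}e_{\gamma l}(z)\,t^jy_1^{k-ql}y_2^l.$$
For irrational $s$, omit $y_2$ and read $ql=0$.

The function $t\,\mathcal U(z,t,t^\sigma,t^{q\sigma}\log t)$ also satisfies (17) for every $M$. Its difference from $u$ is therefore smooth and vanishes to infinite order at $t=0$. Divide this difference by $t$ and add it to $\mathcal U$.

(b) By (B), only pairs with $k\le(q-1)/2$ and $l=0$ occur in (17). Apply Borel's lemma in $t$ separately for each $k$, and absorb the remainder into $a_0$ as before.

(c) Suppose $j+k'\sigma=k\sigma$ with $j\ge1$. Then $k-k'$ is a positive multiple of $q$, so $L_{k'}<L_k$. Hence only $a_{k,L_k}$ contributes to the coefficient of $t^{1+k\sigma}\log^{L_k}t$, and
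$$e_{1+k\sigma,\,L_k}=c_k\,\partial_{\mathbf n}u.$$
If $s$ is not a rational with odd denominator, then $(2j-1)s\notin\mathbb Z$ for all $j$, so every $c_k$ is nonzero. For irrational $s$, the expansion then contains infinitely many exponents that are distinct modulo $\mathbb Z$. For rational $s$, it contains logarithms. Neither is possible for a finite sum of powers of $d$ with smooth coefficients. ∎

## 7. Proof of Theorem 4

Let $\partial\Omega\in C^\beta$ and $z\in\partial\Omega$. Let $h$ be positive and harmonic in $\Omega$ near $z$, and zero on $\partial\Omega$ near $z$. By Hopf's lemma, $\partial_{\mathbf n}h>0$ there.

We use the following theorem of De Silva and Savin [DS, §§2–3]. Let $1<\gamma\le\beta$ be a non-integer. If, near $z$, the function $y$ vanishes continuously on $\partial\Omega$ and $\Delta y\in C^{\gamma-1}$, then on a smaller neighbourhood
$$\|y/h\|_{C^\gamma}\le C\big(\|y\|_\infty+\|\Delta y\|_{C^{\gamma-1}}\big). \tag{18}$$

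**Lemma 10.** *Let $0<\gamma\le\beta$ be a non-integer. Suppose that, near $z$, the function $y$ is $C^1$ up to the boundary, vanishes on $\partial\Omega$, and satisfies $\Delta y\in C^{\gamma-1}$. Then $\partial_{\mathbf n}y/\partial_{\mathbf n}h$ is $C^\gamma$ on $\partial\Omega$ near $z$.*

*Proof.* For $\gamma>1$ this is (18). Let $\gamma<1$, and fix $0<\varepsilon<\min\{\gamma,\beta-1\}$. For a vector field $X$, let $y_X\in H_0^1(\Omega)$ solve $\Delta y_X=\operatorname{div}X$.

Consider the linear map $X\mapsto\partial_{\mathbf n}y_X/\partial_{\mathbf n}h$, restricted to a small boundary patch around $z$. It is bounded $C^\varepsilon\to C^\varepsilon$ by (Q1), and $C^{1+\varepsilon}\to C^{1+\varepsilon}$ by (18). By real interpolation it is bounded $C^\gamma\to C^\gamma$.

Choose $X\in C^\gamma$ with $\Delta y=\operatorname{div}X$ near $z$. Then $y-y_X$ is harmonic near $z$, and (18) applies to it. ∎

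*Proof of Theorem 4.* Multiply $v$ by a cutoff and shrink $U$. This changes $f$ by a smooth function. So we may assume that $v\in C_c^1(\mathbb R^n)\cap H^2(\mathbb R^n)$ and $f\in C^\infty(\mathbb R^n)$.

Each $v_i=\partial_iv$ then satisfies the hypotheses of the local setting of Section 5, with $g=\partial_if$. By Step 1, $v_i\in C^1(U\cap\overline\Omega)$. Since $\nabla v=0$ on $U\cap\partial\Omega$ and $D^2v$ is symmetric,
$$D^2v=b\ \mathbf n\otimes\mathbf n\quad\text{on }U\cap\partial\Omega$$
for a continuous function $b$. By Taylor's theorem, the points considered in Theorem 4 form the relatively open set $\Sigma=\{b\ne0\}$.

Suppose $\Sigma$ is locally $C^\beta$ for some non-integer $\beta>1$, and fix $z\in\Sigma$. After modifying $\Omega$ away from $z$ and passing to a smaller neighbourhood, we may assume $\partial\Omega\in C^\beta$. Near $z$, write $\Omega=\{x_n>\varphi(x')\}$.

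By (A), near $z$ there are functions $y_i$ that vanish on $\partial\Omega$ and satisfy
$$\partial_{\mathbf n}y_i=\partial_{\mathbf n}v_i=b\,\mathbf n_i,\qquad\Delta y_i\in C^{(\beta-2s)-}.$$
Let $0<\gamma<\beta-1+\min\{1,\sigma\}$ be a non-integer. Then $\gamma<\beta$ and $\gamma-1<\beta-2s$. By Lemma 10, for $i<n$,
$$-\partial_i\varphi=\frac{\mathbf n_i}{\mathbf n_n}=\frac{\partial_{\mathbf n}y_i/\partial_{\mathbf n}h}{\partial_{\mathbf n}y_n/\partial_{\mathbf n}h}\in C^\gamma.$$
Hence $\Sigma$ is locally $C^{\beta'}$ for every $\beta'<\beta+\min\{1,\sigma\}$. Starting from $\beta=1+\alpha$ and iterating, $\Sigma$ is $C^\infty$. ∎

## References

[AAC] N. Abatangelo, E. Affili, M. Cozzi, *Optimal boundary regularity for mixed local and nonlocal equations*, arXiv:2507.13711.

[AC] C. A. Antonini, M. Cozzi, *Global gradient regularity and a Hopf lemma for quasilinear operators of mixed local-nonlocal type*, arXiv:2308.06075.

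[AR] N. Abatangelo, X. Ros-Oton, *Obstacle problems for integro-differential operators: higher regularity of free boundaries*, Adv. Math. 360 (2020); arXiv:1909.10339.

[BDVV] S. Biagi, S. Dipierro, E. Valdinoci, E. Vecchi, *A Faber–Krahn inequality for mixed local and nonlocal operators*, J. Anal. Math. 150 (2023).

[DS] D. De Silva, O. Savin, *A note on higher regularity boundary Harnack inequality*, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1403.2588.

[G] G. Grubb, *Fractional Laplacians on domains, a development of Hörmander's theory of μ-transmission pseudodifferential operators*, Adv. Math. 268 (2015); arXiv:1310.0951.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[JK] D. Jerison, C. E. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995).

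[K] T. Kukuljan, *The fractional obstacle problem with drift: higher regularity of free boundaries*, J. Funct. Anal. 281 (2021); arXiv:2011.09343.

[Si] L. Silvestre, *Regularity of the obstacle problem for a fractional power of the Laplace operator*, Comm. Pure Appl. Math. 60 (2007).

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[SVWZ] X. Su, E. Valdinoci, Y. Wei, J. Zhang, *On some regularity properties of mixed local and nonlocal elliptic equations*, arXiv:2411.09930.
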